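\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Harm}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LS}{\textsc{$p$-Local Search on potential $\Phi$}}
\newcommand{\problembox}[3]{%
\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
#1\hfill\textbf{Parameter:} $k$\\
\textbf{Input:} #2\\
\textbf{Question:} #3
\end{minipage}}\par\medskip}

\begin{document}

\title{Short Proofs for Local Search in Multicast Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a multicast game, each of $n$ players connects a common root to its own
terminal in a directed graph $G$, and the users of an arc share its cost. Fomin,
Golovach, Nederlof and Pilipczuk studied the problem of deciding whether at most
$k$ players can lower the Rosenthal potential by rerouting together. We give
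short proofs of their two results:
\begin{itemize}
\item the problem is solvable in time $\binom{n}{k}\cdot 3^k\cdot |G|^{O(1)}$,
through a $3^n\cdot |G|^{O(1)}$-time algorithm for the global minimum of the
potential;
\item the problem is W[1]-hard with respect to $k$.
\end{itemize}
The structure needed by the algorithm comes from one shortest-path tree. The
hardness follows from one inequality, which uses only the fact that the average
of $1,\frac12,\dots,\frac1h$ decreases with $h$.
\end{abstract}

\section{Introduction}\label{sec:intro}

When the users of a link split its price evenly, the best route for one user
depends on the routes of the others. Anshelevich et al.~\cite{ADKTWR} studied
this situation as a network design game, whose single-source case is known as
the \emph{multicast game}~\cite{CCLNO}. Its pure Nash equilibria are the
profiles in which no single player can lower the potential of
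Rosenthal~\cite{Rosenthal}. The global minimum of the potential is NP-hard to
compute~\cite{CCLNO}; see Bil\`o et al.~\cite{BFGTV} for the corresponding
question in other congestion games.

Fomin, Golovach, Nederlof and Pilipczuk~\cite{FGNP} considered the intermediate
problem in which up to $k$ players move at once. They solved it in polynomial
time for each fixed $k$, and showed that it is W[1]-hard when $k$ is the
parameter.

\paragraph{Our results.}
We reprove Theorems 3.1, 3.3 and 4.1 of~\cite{FGNP}, under the same numbers and
in the same generality. Apart from textbook shortest-path algorithms, the only
result used without proof is the W[1]-hardness of \textsc{Multicoloured Clique}.
The simplifications are as follows.
\begin{itemize}
\item The algorithm in~\cite{FGNP} rests on an exchange argument for profiles
that are optimal under a budget on the number of arcs and, subject to this, use
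the fewest arcs. The budget is then carried through the dynamic program. We move
all players simultaneously to a shortest-path tree for the marginal costs. No
exchanges or tie-breaking are needed, and the dynamic program has no budget.
\item The reduction in~\cite{FGNP} sends all moving players through one
expensive arc. Its analysis uses the Hardy--Littlewood--P\'olya majorization
inequality and three successive estimates, which show that the number of moving
players is maximal, that they move in pairs, and that they come from only $k$
vertices. We show that the expensive arc is unnecessary. With new costs, a
single inequality, checked one player at a time, replaces majorization and all
three estimates.
\end{itemize}

Several ingredients are not ours. Minimizing the potential is a single-source
flow problem with concave costs. For such problems, optimal trees are
classically obtained from the extreme points of the flow polyhedron, see
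Zangwill~\cite{Zangwill}. We bypass the polyhedron by rerouting along shortest
paths for marginal costs, a step familiar from the method of Yaged~\cite{Yaged}.
The recurrence we use is that of Dreyfus and Wagner~\cite{DW}, on
which~\cite{FGNP} also builds, with the load-dependent lengths of the
send-and-split method of Erickson, Monma and Veinott~\cite{EMV}. Thus
Section~\ref{sec:alg} contributes a short derivation and not a new algorithm. In
Section~\ref{sec:hard}, the graph is the one from~\cite{FGNP} with the expensive
arc contracted, and the device of writing the potential as a sum of averaged
costs also appears in~\cite{BFGTV}. The choice of costs and the analysis in that
section are, to our knowledge, new.

\section{Preliminaries}\label{sec:prelim}

\paragraph{The game and its potential.}
An \emph{arena} consists of a directed graph $G=(V,E)$, a root $r$, a set $\Pi$
of $n\ge1$ players, a terminal $t_i$ reachable from $r$ for each $i\in\Pi$, and
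real costs $c_e(1)\ge c_e(2)\ge\dots\ge0$ for each arc $e$. Terminals may
coincide. A \emph{strategy profile} $s=(P_i)_{i\in\Pi}$ assigns an
$(r,t_i)$-path to each player $i$. The \emph{load} $n_e(s)$ is the number of
times these paths traverse $e$, and the \emph{potential} of $s$ is
\[
\Phi(s)=\sum_{e\in E}f_e(n_e(s)),\qquad\text{where}\quad
f_e(h)=c_e(1)+\dots+c_e(h),\quad f_e(0)=0.
\]
The \emph{Rosenthal potential} of the multicast game is the case $c_e(h)=c_e/h$.
Then $f_e(h)=c_e\Harm(h)$, where $\Harm(h)=1+\frac12+\dots+\frac1h$.

We use the same definitions of load and potential for any finite family of
walks. Since the costs are non-negative, erasing a cycle from a walk does not
increase $\Phi$. Since they are non-increasing, all integers $a,b\ge0$ satisfy
\begin{align}
f_e(a+b)&\le f_e(a)+f_e(b),\label{eq:subadd}\\
f_e(b)-f_e(a)&\le (b-a)\,c_e(a+1).\label{eq:tangent}
\end{align}
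Indeed, \eqref{eq:subadd} follows from $c_e(a+j)\le c_e(j)$. For
\eqref{eq:tangent}, passing from $f_e(a)$ to $f_e(b)$ either adds $b-a$ terms
that are at most $c_e(a+1)$, or removes $a-b$ terms that are at least
$c_e(a+1)$.

\paragraph{Parameterized complexity.}
To prove W[1]-hardness, it suffices to give a polynomial-time many-one reduction
from a W[1]-hard problem in which the new parameter is a computable function of
the old one; see~\cite{DF} for background. As in~\cite{FGNP}, the running times
in Section~\ref{sec:alg} count arithmetic operations at unit cost.

\paragraph{Local search.}
Let $D(s,s')$ be the number of players whose paths in $s$ and $s'$ differ.

\problembox{\LS}{An arena, a strategy profile $s$, and an integer $k\ge0$.}
{Does some profile $s'$ satisfy $D(s,s')\le k$ and $\Phi(s')<\Phi(s)$?}

We assume $1\le k\le n$: the answer for $k=0$ is negative, and any $k>n$ can be
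replaced by $n$.

\section{Minimizing the potential}\label{sec:alg}

We begin with the upper bound, which holds for every arena.

\begin{theorem}\label{thm:XP}
There is an algorithm for \LS{} with running time
\[
\binom{n}{k}\cdot3^k\cdot|G|^{O(1)}.
\]
\end{theorem}

An \emph{out-tree} is a rooted tree with all arcs directed away from the root.
The following lemma lets us restrict attention to such trees.

\begin{lemma}\label{lem:tree}
For every family $s=(P_i)$ of paths starting at a vertex $u$, there is a family
$s'=(P'_i)$ of paths with the same respective ends that lies in an out-tree
rooted at $u$ and satisfies $\Phi(s')\le\Phi(s)$.
\end{lemma}

\begin{proof}
Give each arc $e$ the length $w(e)=c_e(n_e(s)+1)\ge0$, and take the paths $P'_i$
in a shortest-path tree from $u$. By~\eqref{eq:tangent},
\[
\Phi(s')-\Phi(s)\le\sum_{e\in E}\bigl(n_e(s')-n_e(s)\bigr)w(e)
=\sum_i\bigl(w(P'_i)-w(P_i)\bigr)\le0.\qedhere
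\]
\end{proof}

\begin{theorem}\label{thm:FPT}
For every arena, a strategy profile of minimum potential, together with its
potential, can be computed in time $3^n\cdot|G|^{O(1)}$.
\end{theorem}

\begin{proof}
For $u\in V$ and non-empty $X\subseteq\Pi$, let $\Psi(u,X)$ be the least
potential of a family consisting of one $(u,t_i)$-path for each $i\in X$. Let
$d_h(u,v)$ be the distance from $u$ to $v$ for the arc lengths $f_e(h)$, that
is, the least potential of $h$ copies of one $(u,v)$-path. Both quantities are
$+\infty$ when the required paths do not exist. We want $\Psi(r,\Pi)$. By
definition $\Psi(u,\{i\})=d_1(u,t_i)$, and we claim that for $|X|\ge2$,
\begin{equation}\label{eq:rec}
\Psi(u,X)=\min_{v\in V,\ \emptyset\ne Y\subsetneq X}
\bigl\{d_{|X|}(u,v)+\Psi(v,Y)+\Psi(v,X\setminus Y)\bigr\}.
\end{equation}

For ``$\le$'', fix $v$ and $Y$ for which the three terms are finite, and take
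families attaining them. Joining these at $v$ gives a $(u,t_i)$-walk for each
$i\in X$. The loads add up, so by~\eqref{eq:subadd} the potential of these walks
is at most the sum of the three terms. Erasing cycles turns the walks into
paths.

For ``$\ge$'', suppose that $\Psi(u,X)$ is finite. By Lemma~\ref{lem:tree}, it
is attained by paths in an out-tree rooted at $u$. Let $Q$ be their longest
common initial segment, and let $v$ be its last vertex. If the path of some
player $i$ ends at $v$, put $Y=\{i\}$. Otherwise the paths leave $v$ by at least
two different arcs, and we let $Y$ be the set of users of one of them. In both
cases $\emptyset\ne Y\subsetneq X$. As we are in an out-tree, no arc belongs to
two of the following families: the $|X|$ copies of $Q$, the continuations from
$v$ of the players in $Y$, and those of the players in $X\setminus Y$. Hence
$\Psi(u,X)$ is the sum of their potentials, which are at least $d_{|X|}(u,v)$,
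$\Psi(v,Y)$ and $\Psi(v,X\setminus Y)$, respectively. This
proves~\eqref{eq:rec}.

The distances $d_1,\dots,d_n$ are computed in time $n\cdot|G|^{O(1)}$. There are
$3^n$ pairs $Y\subseteq X\subseteq\Pi$, so evaluating~\eqref{eq:rec} in order of
increasing $|X|$ takes $O(3^n|V|^2)$ operations. Applying the construction for
``$\le$'' recursively to the minimizing choices of $v$ and $Y$ yields an optimal
profile.
\end{proof}

To search the neighbourhood of a profile, we absorb the players who stay into
the costs, as in~\cite{FGNP}.

\begin{proof}[Proof of Theorem~\ref{thm:XP}]
Compute the loads of $s$ once, and try each of the $\binom nk$ sets $X$ of $k$
players as the set that is allowed to move. Let $b_e$ be the number of players
outside $X$ who use $e$ in $s$. The costs $c'_e(h)=c_e(b_e+h)$ are non-negative
and non-increasing, so they define an arena with player set $X$; let $\Phi'$ be
its potential. If the players of $X$ choose paths $\sigma$ and the others keep
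theirs, the resulting profile has potential $\sum_e f_e(b_e)+\Phi'(\sigma)$. The
first term does not depend on $\sigma$. Thus $X$ can lower $\Phi$ exactly when
its current paths do not minimize $\Phi'$, and Theorem~\ref{thm:FPT} decides
this in time $3^k\cdot|G|^{O(1)}$. Players of $X$ may keep their paths, so moves
of fewer than $k$ players are covered too.
\end{proof}

\section{Hardness of local search for the Rosenthal potential}\label{sec:hard}

We turn to the lower bound, which holds already for evenly split costs.

\begin{theorem}\label{thm:hard}
\LS{} is W[1]-hard when $\Phi$ is the Rosenthal potential of a multicast game.
\end{theorem}

Put $g(h)=\Harm(h)/h$ for $h\ge1$. Being the average of
$1,\frac12,\dots,\frac1h$, this function is strictly decreasing.

\begin{proof}
We reduce from the following W[1]-hard problem~\cite{FHRV}.

\problembox{\textsc{Multicoloured Clique}}
{A graph $H$ and a partition of $V(H)$ into independent sets $V_1,\dots,V_k$.}
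{Does $H$ have $k$ pairwise adjacent vertices?}

We may assume $3\le k\le|V(H)|$, since other instances are trivial. The new
parameter is $K=k(k-1)$. Let
\[
\delta=\min\left\{\frac{g(1)}{g(2)},\ \frac{g(k-2)}{g(k-1)}\right\}-1>0
\qquad\text{and}\qquad \eps=\frac{\delta}{K}.
\]

\noindent\textbf{Construction.}
For each $i$, each $u\in V_i$ and each $j\in\{1,\dots,k\}\setminus\{i\}$, create
a terminal $u_j$ with one player, also called $u_j$. Add a root $r$ and two
kinds of vertices that we call \emph{hubs}:
\begin{itemize}
\item for each $u\in V(H)$, a \emph{vertex hub} $x_u$ of price
$(1+\eps)/g(k-1)$, which serves the $k-1$ players $u_j$;
\item for each $uv\in E(H)$ with $u\in V_i$ and $v\in V_j$, an \emph{edge hub}
$x_{uv}$ of price $1/g(2)$, which serves the two players $u_j$ and $v_i$.
\end{itemize}
Each hub has an arc from $r$, whose cost is the price of the hub, and arcs of
cost $0$ to the terminals of the players it serves; see Figure~\ref{fig:G}. So a
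strategy of a player is simply a choice of a hub that serves it. In the initial
profile $s$, every player chooses its vertex hub. The prices are rationals with
$k^{O(1)}$ bits, and the construction takes polynomial time.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[>=stealth]
\node (r) at (0,2.6) {$r$};
\node (xu) at (-3,1.3) {$x_u$};
\node (xe) at (0,1.3) {$x_{uv}$};
\node (xv) at (3,1.3) {$x_v$};
\node (a) at (-4.5,0) {$u_4$};
\node (b) at (-3,0) {$u_3$};
\node (c) at (-1.5,0) {$u_2$};
\node (d) at (1.5,0) {$v_1$};
\node (e) at (3,0) {$v_3$};
\node (f) at (4.5,0) {$v_4$};
\foreach \p/\q in {r/xu,r/xe,r/xv,xu/a,xu/b,xu/c,xe/c,xe/d,xv/d,xv/e,xv/f}
  {\draw[->] (\p) -- (\q);}
\end{tikzpicture}
\caption{The hubs of $u\in V_1$, $v\in V_2$ and $uv\in E(H)$ for $k=4$.}
\label{fig:G}
\end{figure}

\medskip
\noindent\textbf{The change in potential.}
Consider any profile $s'$. If $h\ge1$ players choose a hub of price $c$, charge
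each of them $c\cdot g(h)$. Together they are charged $c\cdot\Harm(h)$, so the
sum of all charges is $\Phi(s')$. Call a hub \emph{full} if all the players it
serves choose it, and call a player \emph{stranded} if its chosen hub is not
full. As $g$ is decreasing, the definition of $\delta$ gives the following
charges.
\[
\begin{array}{l|cc}
 & \text{hub is full} & \text{hub is not full}\\ \hline
\text{player at a vertex hub} & 1+\eps & \ge(1+\eps)(1+\delta)\\
\text{player at an edge hub} & 1 & \ge1+\delta
\end{array}
\]
In $s$, every player is charged $1+\eps$. Compared with this, being at an edge
hub saves $\eps$, and being stranded adds at least $\delta$. Exactly $D(s,s')$
players are at edge hubs. Therefore, if $q$ players are stranded in $s'$, then
\begin{equation}\label{eq:main}
\Phi(s')-\Phi(s)\ \ge\ \delta q-\eps D(s,s'),
\qquad\text{with equality if }q=0.
\end{equation}

\noindent\textbf{From a clique to a better profile.}
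Given a clique of size $k$, fill the hubs of its edges and leave all other
players in place. The clique meets every $V_j$ exactly once, so this moves
precisely the $K$ players of its vertices. Nobody is stranded, and
by~\eqref{eq:main} the potential drops by $\eps K>0$.

\medskip
\noindent\textbf{From a better profile to a clique.}
Suppose that $\Phi(s')<\Phi(s)$ and $D(s,s')\le K$. Then~\eqref{eq:main} gives
$\delta q<\eps K=\delta$. Hence $q=0$, that is, every hub is full or unused in
$s'$. Let $U$ be the set of vertices $u\in V(H)$ for which $x_u$ is unused.
Since $s'\ne s$, we have $0<(k-1)|U|=D(s,s')\le K$, and so $1\le|U|\le k$.

Let $u\in U\cap V_i$ and $j\ne i$. The player $u_j$ uses an edge hub $x_{uv}$
with $v\in V_j$. This hub is full, so $v_i$ uses it too. Thus $x_v$ is not full,
and $v\in U$. Letting $j$ vary, we see that every vertex of $U$ has at least
$k-1$ neighbours in $U$. As $1\le|U|\le k$, the set $U$ is a clique of size $k$.
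\end{proof}

\begin{thebibliography}{99}

\bibitem{ADKTWR}
E.~Anshelevich, A.~Dasgupta, J.~Kleinberg, \'E.~Tardos, T.~Wexler, and
T.~Roughgarden, \emph{The price of stability for network design with fair cost
allocation}, SIAM J. Comput., 38 (2008), pp.~1602--1623.

\bibitem{BFGTV}
V.~Bil\`o, A.~Fanelli, L.~Gourv\`es, C.~Tsoufis, and C.~Vinci, \emph{Minimizing
Rosenthal's potential in monotone congestion games}, arXiv:2408.11489, 2024.

\bibitem{CCLNO}
C.~Chekuri, J.~Chuzhoy, L.~Lewin-Eytan, J.~Naor, and A.~Orda,
\emph{Non-cooperative multicast and facility location games}, IEEE J. Sel. Areas
Commun., 25 (2007), pp.~1193--1206.

\bibitem{DF}
R.~G. Downey and M.~R. Fellows, \emph{Parameterized Complexity}, Springer, 1999.

\bibitem{DW}
S.~E. Dreyfus and R.~A. Wagner, \emph{The Steiner problem in graphs}, Networks,
1 (1971/72), pp.~195--207.

\bibitem{EMV}
R.~E. Erickson, C.~L. Monma, and A.~F. Veinott, Jr., \emph{Send-and-split method
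for minimum-concave-cost network flows}, Math. Oper. Res., 12 (1987),
pp.~634--664.

\bibitem{FHRV}
M.~R. Fellows, D.~Hermelin, F.~Rosamond, and S.~Vialette, \emph{On the
parameterized complexity of multiple-interval graph problems}, Theoret. Comput.
Sci., 410 (2009), pp.~53--61.

\bibitem{FGNP}
F.~V. Fomin, P.~A. Golovach, J.~Nederlof, and M.~Pilipczuk, \emph{Minimizing
Rosenthal potential in multicast games}, arXiv:1309.6797, 2013. Extended
abstract in ICALP 2012.

\bibitem{Rosenthal}
R.~W. Rosenthal, \emph{A class of games possessing pure-strategy Nash
equilibria}, Internat. J. Game Theory, 2 (1973), pp.~65--67.

\bibitem{Yaged}
B.~Yaged, Jr., \emph{Minimum cost routing for static network models}, Networks,
1 (1971), pp.~139--172.

\bibitem{Zangwill}
W.~I. Zangwill, \emph{Minimum concave cost flows in certain networks},
Management Sci., 14 (1968), pp.~429--450.

\end{thebibliography}

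\end{document}
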